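\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\rank}{rank}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\pp}{\mathfrak p}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Characterizing the Stability of the Residual Order]{Characterizing the Stability of the Residual Order under Sequences of Blowups in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One permissible blowup raises the residual order of an ideal of order $c$ by at most $c!/p$, where $p$ is the characteristic. For $c$ a multiple of $p$, we show that this bound holds for whole sequences of blowups if $c\le3$, and that for every $c\ge4$ the residual order can tend to infinity. If $c\ge 3p$, this cannot be prevented by choosing permissible centers of maximal dimension.
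\end{abstract}

\maketitle

\section{Introduction}

\noindent Resolution of singularities in characteristic zero proceeds by induction on a string of local invariants \cite{Hir64,EH02}. The first is the order $c$ of the defining ideal $J$. The second, the \emph{residual order}, is the order of a coefficient ideal of $J$ from which the exceptional monomial has been removed. In characteristic $p>0$ the residual order can go up under a permissible blowup which leaves $c$ unchanged. Moh bounded this increase for purely inseparable equations $z^{p^e}+F(x)$ \cite{Moh87}. Hauser and Perlega treated arbitrary ideals \cite{HP19a}. They described the initial forms which allow an increase, and proved that it requires $p\mid c$ and amounts to at most $c!/p$.

A resolution process consists of many blowups, so one needs to know whether the increases can accumulate. Moh's Stability Theorem asserts that for purely inseparable equations the bound for one blowup is also a bound for any sequence of blowups. This is correct for $e=1$. Hauser and Perlega disproved it for $e\geq3$, by means of equations of order $p^3$ whose residual order tends to infinity under point blowups \cite{HP19b}. Their work does not decide the case $e=2$, nor that of general ideals of small order. Moreover, their examples admit larger permissible centers, which stop the growth. This leaves the possibility that the residual order is controlled by taking centers of maximal dimension, see \cite[Section 3, comment (c)]{HP19a}.

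We determine for all pairs $(p,c)$ whether the bound of \cite{HP19a} extends to sequences. The answer is as follows (section 3 has the precise statements).

\begin{theorem}
Let $c$ be a multiple of $p$. If $c\le3$, no sequence of permissible blowups which keeps the order $c$ constant raises the residual order by more than $c!/p$. If $c\geq4$, there is a hypersurface of order $c$ whose residual order tends to infinity along such a sequence. If $c\ge3p$, there is one for which this happens with every choice of permissible centers of maximal dimension.

In particular, Moh's Stability Theorem holds if and only if $e=1$.
\end{theorem}

The proof of the bound extends Moh's argument with derivatives. For equations of order $p$ which are purely inseparable, or Galois with monomial discriminant, a non-increasing invariant of this kind is due to Cossart and Piltant \cite{CP19}. The examples build on the mechanism of \cite{HP19b}, in which two monomials take turns as the initial form. We record them in the manner of Hironaka's polyhedra and polyhedra games \cite{Hir67,Spi82}. That centers of maximal dimension may lead to cycles, even in characteristic zero, was discovered by Spivakovsky \cite{Spi89}.

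\section{Setting}

\noindent We use the concepts of \cite[Section 2]{HP19a}, with orders divided by $c!$. Let $\K$ be algebraically closed of characteristic $p>0$, and let $J$ be an ideal of order $c$ in $R=\K[[z,x]]$, where $x=(x_1,\ldots,x_n)$. Expand $g\in J$ as $g=\sum_{j\le c}g_jz^{c-j}$ with $g_j\in\K[[x]]$. The \emph{coefficient ideal} of $J$ in $V=V(z)$ is $K=\sum_{j=1}^c(g_j,\,g\in J)^{c!/j}$. If $\nu$ is the order along a regular prime ideal $\pp$ of $\K[[x]]$, put
\[\delta_\nu(z)=\nu(K)/c!=\min\{\nu(g_j)/j:\ g\in J,\ 1\le j\le c\}.\]
For the maximal ideal we write $\delta(z)$. For $\theta\ge1$, the inequality $\delta_\nu(z)\geq\theta$ says that $J\subset\sum_{i\le c}z^i(z,\pp)^{\lceil(c-i)\theta\rceil}$, so it does not depend on the parameters $x$.

Let $\delta$ be the maximum of $\delta(z)$ over all regular hypersurfaces; as in \cite{HP19a} it is assumed to be finite. The hypersurface $V$ has \emph{weak maximal contact} if $\delta(z)=\delta$ and if, under blowups in regular equimultiple centers inside $V$, its strict transform contains all points where the order is still $c$. The second condition is automatic for $\delta>1$, because the initial forms of degree $c$ of $J$ are then multiples of $z^c$.

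Let $D$ be the normal crossings divisor defined by a monomial $x^{c!\mu}$, with $\mu\in\frac1{c!}\mathbb N^n$. Divisibility by $x^{j\mu}$ means divisibility by $x^{\lceil j\mu\rceil}$; the quotient is a series in the $x_i^{1/c!}$. The hypersurface $V$ is \emph{compatible} with $D$ if $K=x^{c!\mu}I$ for an ideal $I$. If it also has weak maximal contact, we call $(z,x)$ \emph{adapted}. The \emph{residual order} is then
\[\ord I=c!\cdot d,\qquad\text{where } d=\delta-|\mu|.\]

A regular center is \emph{permissible} if it has normal crossings with $D$ and if, for some adapted parameters, it has the form $V(z,\pp)$ and lies in the equimultiple loci of $J$ and $I$. The condition on $I$ reads $\delta_\nu(z)=\nu(x^\mu)+d$. For $d\geq1$ it implies the one on $J$. We may assume that $\pp=(x_i,\,i\in S)$. At a point where the order remains $c$, and after renumbering, the completed local blowup $\pi$ is
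\[z\mapsto x_1z,\qquad x_i\mapsto x_1(x_i+t_i)\ \ (i\in S\setminus\{1\}),\qquad x_i\mapsto x_i\ \ \text{otherwise}.\]
We call $x_1$ the \emph{chart}, and put $t_1=1$, $t_i=0$ for $i\notin S$, and $T=\{i:t_i\neq0\}$. The weak transform $J'$ is generated by the $g'=x_1^{-c}\pi(g)$. The transform $D'$ of $D$ has
\[\mu_1'=\sum_{i\in S}\mu_i+d-1,\qquad\mu'_i=0\ \ (i\in T\setminus\{1\}),\qquad\mu'_i=\mu_i\ \ (i\notin T).\]
A \emph{permissible sequence} is a sequence of such blowups along which the order stays equal to $c$.

We use the following facts from the proposition in \cite[Section 4]{HP19a} and its proof. The strict transform of $V$ is compatible with $D'$, and its ideal $I'$ satisfies $\ord I'\le\ord I$. Adapted parameters exist again for $J'$ and $D'$. If $\delta=1$, then $\delta'=1$.

\section{Results}

\noindent If $p$ does not divide $c$, the residual order never increases \cite{HP19a}. All other cases are covered by the following statement.

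\begin{theorem}
Let $c$ be a positive multiple of the characteristic $p$.
\begin{enumerate}
\item Let $c\le3$. For every $n$, every ideal $J$ of order $c$ and every permissible sequence leading from $(J,D)$ to $(J^*,D^*)$, one has
\[\textnormal{residual-order}_{D^*}J^*\le\textnormal{residual-order}_DJ+\frac{c!}p.\]
\item Let $c\ge4$. There exist a polynomial $f$ of order $c$, a divisor $D$ and an infinite permissible sequence starting from $((f),D)$ along which the residual order tends to infinity. One can take $n=6$ if $c\geq3p$, and $n=31$ otherwise. If $c=p^e$ with $e\ge2$, one can take $f=z^{c}+F(x)$.
\item Let $c\geq3p$. There exist a polynomial $f$ of order $c$ and a divisor $D$ with the following property. In whatever way a permissible center of maximal dimension is chosen at each stage, there is a permissible sequence with these centers along which the residual order tends to infinity. If $c$ is a power of $p$, one can take $f=z^c+F(x)$.
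\end{enumerate}
\end{theorem}

\noindent{\bf Comments.}
(a) The bound in (1) is attained. Take $z^p+x_1^{p-1}x_2x_3^p$ with $\mu=(\frac{p-1}p,\frac1p,0)$, and blow up the origin with $t=(1,1,0)$. Then $d$ passes from $1$ to $1+\frac1p$.

(b) In \cite{Moh87,HP19b} the residual order of $z^{c}+F$ is computed after deleting all $c$-th powers from $F$. In the purely inseparable examples for (2) this does not change the Newton polyhedron of $F$, so the number obtained is $c\cdot d$. Hence the Stability Theorem fails for $e=2$ in every characteristic.

(c) For $c=p\ge5$, assertion (2) shows that the stability of purely inseparable equations of order $p$ does not extend to all hypersurfaces of order $p$.

(d) Assertion (3) is not a counterexample to resolution. It does not concern smaller centers, nor centers which are equimultiple for $J$ but not for $I$.

(e) We do not know whether (3) holds for $c\in\{p,2p\}$, $c\geq4$. The dimensions in (2) are not claimed to be minimal; for $c=p^3$ those of \cite{HP19b} are smaller.

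\section{Auxiliary Results}

\noindent Assertion (1) will follow from adding a correction term to the residual order. Let $c=p\le3$ and $\delta>1$, and fix adapted parameters. Give $z$ the weight $\delta$. For $g\in J$, let $G=\sum_{j=0}^pG_jz^{p-j}$ be its part of weighted degree $p\delta$. These $G$ form a vector space $W$. It contains an element with $G_0=1$, whose last coefficient $G_p$ we denote by $F$.

A \emph{tame form} is an element of $W$ with $G_0=0$, or the derivative $\partial_zG$ of any $G\in W$. We write it as $H=\sum_{j\geq1}H_jz^{r-j}$ with $r=p$ or $r=p-1$, respectively. Put $G_j^\flat=G_j/x^{j\mu}$ and $H_j^\flat=H_j/x^{j\mu}$; these are homogeneous of degree $jd$. Call $J$ \emph{pure} if all tame forms are zero. Then $W=\K\cdot(z^p+F)$, and $F$ is not a $p$-th power because $\delta(z)$ is maximal.

A line $L=\xi+\K\eta$ in $\K^n$ is \emph{admissible} if $\eta_i=0$ whenever $\mu_i>0$. We restrict fractional powers to $L$ by choosing roots of the constant coordinates. An admissible line is a \emph{witness} if the $H_j^\flat$ of all tame forms vanish on it and $F^\flat|_L$ has non-zero derivative. Define
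\[\type(J,D)=\begin{cases}0&\text{if there is a witness,}\\1&\text{if there is no witness and $J$ is not pure,}\\2&\text{if there is no witness and $J$ is pure.}\end{cases}\]

\begin{proposition}
Let $c=p\le3$. The type does not depend on the adapted parameters. For every permissible blowup which keeps the order constant and has $\delta,\delta'>1$,
\[2pd'+\type(J',D')\le2pd+\type(J,D).\]
\end{proposition}

Three lemmata are needed for the proof. The first is standard, cf.\ \cite{Hir67} and \cite[Lemma 2]{HP19a}, and holds for every $c$.

\begin{lemma}\label{change}
Assume that $f_0$ is a unit for some $f\in J$. Let $\phi\in\K[[x]]$ be a non-unit.
\begin{enumerate}
\item If $\nu(\phi)\ge\delta_\nu(z)$, then $\delta_\nu(z-\phi)\ge\delta_\nu(z)$. Otherwise $\delta_\nu(z-\phi)=\nu(\phi)$. In particular, if $V(z)$ is compatible with $D$, then $V(z-\phi)$ is compatible if and only if $x^\mu$ divides $\phi$.
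\item Let $J=(f)$ with $f$ monic of degree $c$ in $z$. Then some $\phi$ increases $\delta_\nu$ if and only if the initial form of $f$, for $\nu$ and the weight $\delta_\nu(z)$ of $z$, is $(z-\Phi)^c$ with $\Phi\in\gr_\nu\K[[x]]$. In this case any lift of $\Phi$ increases $\delta_\nu$.
\item Every regular hypersurface $V(u)$ with $\delta(u)>1$ is of the form $V(z-\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand in powers of $z-\phi$, and note that $\nu(f(\phi,x))=c\,\nu(\phi)$ if $\nu(\phi)<\delta_\nu(z)$. This gives (1). By (1), an increase requires $\nu(\phi)=\delta_\nu(z)$, and (2) follows by taking initial forms. In (3), the initial form of $f$ is a multiple of $\init(u)^c$ and involves $z^c$. So Weierstrass preparation applies to $u$.
\end{proof}

For the next two lemmata, consider a blowup as in the proposition. By Lemma \ref{change}, $J'$ has adapted parameters $(z-\phi,x)$ with $x^{\mu'}\mid\phi$. For $g\in J$, let $G'\in W'$ be the form given by $g'$ in these parameters. All elements of $W'$ arise in this way, and $G_0'=G_0$. So the tame forms $H'$ of $J'$ come from the tame forms $H$ of $J$.

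Let $\bar\mu$ be obtained from $\mu$ by replacing the entries in $T$ by $0$. Let $\pr:\K^n\to\K^n$ have $i$-th component $x_i-t_ix_1$ for $i\in S\setminus\{1\}$, and $0$ otherwise.

\begin{lemma}\label{transfer}
There is a series $\Phi\in\K[[x]]$, divisible by $x^{\bar\mu}$, such that for all $g\in J$
\[G(z+\Phi,t+x)=\sum_jx^{j\bar\mu}\,\bar G_j\,z^{p-j},\]
where $\bar G_j$ has order $\ge jd'$ and its part of degree $jd'$ is $(G_j')^\flat\circ\pr$. The same holds for tame forms. If $F\ne0$ and $J'$ is pure, all degrees occurring in $\bar F=\bar G_p$ are congruent to $pd'$ modulo $\Z$.
\end{lemma}

\begin{proof}
Let $N=\{1\}\cup\{i\notin S\}$, so that $\sum_{i\in N}\mu_i'=\delta-1$. After the blowup, give weight $1$ to the $x_i$ with $i\in N$, weight $0$ to the other $x_i$, and weight $\delta-1$ to $z$. The part of $g'$ of weight $p(\delta-1)$ is $x_1^{-p}\pi(G)$, and no smaller weights occur. The series $\phi$ has weight $\geq\delta-1$; let $\phi_0$ be its part of weight $\delta-1$. Taking the part of weight $p(\delta-1)$ of $g'(z+\phi,x)$ gives
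\[G(x_1z+x_1\phi_0,\pi(x))=x_1^p\sum_jx^{j\mu'}h_jz^{p-j}.\]
Here $h_j$ is obtained from the $j$-th coefficient of $g'(z+\phi,x)$ by dividing by $x^{j\mu'}$ and setting $x_i=0$ for $i\in N$. So it has order $\ge jd'$, and its part of degree $jd'$ is the restriction of $(G'_j)^\flat$ to $x_N=0$.

Both sides are polynomial in $x_1$ and $z$. Substitute
\[x_1\mapsto1+x_1,\qquad z\mapsto\frac z{1+x_1},\qquad x_i\mapsto\frac{x_i-t_ix_1}{1+x_1}\quad(i\in S\setminus\{1\}).\]
This turns $\pi(x)$ into $t+x$ and gives the claim, with $\Phi$ the image of $x_1\phi_0$. The claim for tame forms follows by applying $\partial_z$.

If $F\ne0$, then $p\delta\in\Z$. By permissibility $F^\flat$ involves no $x_i$ with $i\notin S$, so $p\mu_i\in\Z$ for these $i$. Hence $p\mu_1'\in\Z$. If $J'$ is pure, also $p\delta'\in\Z$, and so $p(d'+|\bar\mu|)=p(\delta'-\mu_1')\in\Z$. The last assertion follows, since $x^{p\bar\mu}\bar F$ has integral exponents.
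\end{proof}

\begin{lemma}\label{estimate}
Let $h\neq0$ be a form in $x$ divisible by $x^{j\mu}$, let $m$ be the degree of $h^\flat=h/x^{j\mu}$, and put $h^*=h(t+x)/x^{j\bar\mu}$. Then $\ord h^*\le m$.

Let $L=\xi+\K\eta$ be admissible, and restrict $h^*$ to the plane $x=\tau(\xi+\lambda\eta)$. If $h^\flat|_L\ne0$, the restriction is non-zero and has order $\le m$ in $\tau$. If $h^\flat|_L=0$, the restriction is zero or has order $<m$ in $\tau$.
\end{lemma}

\begin{proof}
Write $h^\flat=x^\kappa h_1$ with $\kappa=\lceil j\mu\rceil-j\mu$ and $h_1$ a form. Then $m=|\kappa|+\deg h_1$, and $h^*$ is a unit times $x^{\bar\kappa}h_1(t+x)$, where $\bar\kappa$ is $\kappa$ with the entries in $T$ replaced by $0$. For $\ell\in L$, the polynomial $h_1(t+\tau\ell)$ has degree at most $\deg h_1$ in $\tau$, and the coefficient in this degree is $h_1(\ell)$. All claims follow.
\end{proof}

\begin{proof}[Proof of the proposition]
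By Lemma \ref{change}, two adapted systems define the same weighted filtration. On the graded ring they differ by a linear change of $x$ which rescales the variables of $D$, and by a change $z\mapsto\lambda z+\Phi$ with $\Phi$ a form of degree $\delta$ divisible by $x^\mu$. The latter preserves the vanishing of all $H_j^\flat$ on $L$. Given this vanishing, it alters $F^\flat|_L$ only by a constant factor and a $p$-th power. So the type is well defined. We now establish three statements.

(A) \emph{If $J$ is not pure, then $d'\le d$, and in case of equality $J'$ is not pure.} Let $H_j$ be the first non-zero coefficient of a tame form. Then $\bar H_j=H_j^*$, so $jd'\le\ord\bar H_j\le jd$ by Lemmas \ref{transfer} and \ref{estimate}. If $d'=d$, then $H_j'\ne0$.

(B) \emph{If $J$ is pure, then $d'\le d+\frac1p$. There is a witness for $J'$ if equality holds, and also if $d'>d$ and $J'$ is pure.} We have $x^{p\bar\mu}\bar F=F(t+x)+\Phi^p$. Choose $i$ with $h=x_i\partial_iF\ne0$. This form is divisible by $x^{p\mu}$, and
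\[h(t+x)=(t_i+x_i)\,\partial_i(x^{p\bar\mu}\bar F),\qquad\ord h^*\le pd.\]
If $i\notin T$, this gives $d'\le d$. If $i\in T$, then $\bar F$ has a homogeneous part of degree at most $pd+1$ which is not killed by $\partial_i$. Hence $pd'\le pd+1$.

In the two cases stated, this part has degree exactly $pd'$; for the second case use the last assertion of Lemma \ref{transfer}. Thus $\partial_i((F')^\flat\circ\pr)\neq0$. All $(H_j')^\flat\circ\pr$ vanish since $J$ is pure. So $\pr$ maps a general line parallel to the $x_i$-axis to a witness for $J'$.

(C) \emph{If $J$ has a witness $L$, then $d'\le d$. There is a witness for $J'$ if equality holds, and also if $d'=d-\frac1{2p}$ and $J'$ is pure.} Assume that $d'\ge d$, or that $d'=d-\frac1{2p}$ and $J'$ is pure. Restrict to the plane of Lemma \ref{estimate}.

We claim that all $H_j^*$ restrict to zero. Otherwise take, for some tame form, the first $j$ for which this fails. Then $\bar H_j$ has the same restriction as $H_j^*$, so $\ord\bar H_j<jd$. Hence $d'<d$, so $J'$ is pure and $\ord\bar H_j>jd'$. The integer $o=\ord(x^{j\bar\mu}\bar H_j)$ therefore satisfies
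\[d'+|\bar\mu|<\frac oj<d+|\bar\mu|.\]
As $j\le p\le3$, all three numbers lie in $\frac1{2p}\Z$. The outer ones differ by $\frac1{2p}$, a contradiction.

Consequently all $\bar H_j$ restrict to zero, and $\bar F$ has the same restriction as $F^*+(\Phi/x^{\bar\mu})^p$. The derivative of this restriction with respect to $\lambda$ is the restriction of $\tau\cdot(\partial_\eta F)^*$. By Lemma \ref{estimate} with $m=pd-1$, it is non-zero of order at most $pd$. So $\bar F$ has a homogeneous part of degree at most $pd$ with non-zero derivative along $L$. This gives $d'\le d$, and by Lemma \ref{transfer} the part has degree $pd'$. Hence $\pr(L)$ is a witness for $J'$.

Finally, $2p(d'-d)$ is an integer since $c!$ divides $2p$. The inequality now follows from (C) for type $0$, from (A) for type $1$, and from (B) for type $2$.
\end{proof}

We turn to the tools for the examples. Let $c=kp$. We use equations of three shapes, in which each $m_l$ is a monomial times a unit of $\K[[x]]$ and has a weight $i_l$:
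\[\begin{array}{rll}
\text{(I)}&f=(z^p+m_1)^k+m_2,&(i_1,i_2)=(p,c),\\
\text{(II)}&f=(z^2+m_3)^2+m_1+m_2,&(i_1,i_2,i_3)=(4,4,2),\quad p=2,\\
\text{(III)}&f=(z^p+m_1+m_2)^k+m_3z+m_4,&(i_1,\ldots,i_4)=(p,p,c-1,c).
\end{array}\]
The numbers $\rho_l(x_j)=\ord_{x_j}(m_l)/i_l$ form a matrix with \emph{rows} $A_l\in\mathbb Q^n$ and \emph{columns} $\rho(x_j)\in\Lambda=\prod_l\frac1{i_l}\Z$. Let $e_l$ be the unit vectors, $\eps_l=e_l/i_l$ and $\one=\sum e_l$. In shape (III) the variable $x_n$ always has column $\eps_4$ and never belongs to $T$. Define $D$ by $\mu_j=\min_l\rho_l(x_j)$, and put
\[d_l(S)=\sum_{j\in S}(\rho_l(x_j)-\mu_j),\qquad d_l=d_l(\{1,\ldots,n\}).\]
Call $f$ \emph{nondegenerate} if the rows are pairwise distinct and none lies in $\Z^n$.

\begin{lemma}\label{monomial}
Let $f$ be nondegenerate with $\min_ld_l>1$. Then $f$ has order $c$, the parameters are adapted, and $d=\min_ld_l$. The center $V(z,x_j,\,j\in S)$ is permissible if $\min_ld_l(S)=d$. The transform $f'$ has the same shape. The column of the chart becomes $\sum_{j\in S}\rho(x_j)-\one$, the other columns in $T$ become $0$, and the remaining ones do not change. The divisor defined by the new columns is $D'$.
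\end{lemma}

\begin{proof}
For each monomial $x^\alpha z^{c-j}$ of $f$ with $j\geq1$, the point $\alpha/j$ lies in the polyhedron $\operatorname{conv}(A_l)+\R_{\ge0}^n$. Every vertex occurs in this way, since the rows are distinct. Hence $\delta_\nu(z)=\min_l\sum_{j\in S}\rho_l(x_j)$ for $\pp=(x_j,\,j\in S)$. If $\delta(z)$ were not maximal, the weighted initial form would be $(z-\Phi)^c$. The Newton polytope of $\Phi$ would then be a face of the polyhedron, and some $A_l$ would be integral. The rest follows by substitution.
\end{proof}

The columns thus matter only in $\Gamma=\Lambda/\Z\one$, and we consider them there. Every choice of classes, with $\eps_4$ for $x_n$ in (III), is realized by a polynomial. The residual order is raised by the following operation. Call $l$ \emph{wild} if $l=1$ in shape (I), $l\le3$ in shape (II), and $l\le2$ in shape (III). In shape (III) put $\chi_l(\rho)=\rho_l+(c-1)\rho_3-c\rho_4$; this is well defined on $\Gamma$.

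\begin{lemma}\label{clean}
Let $l$ be wild. Suppose that the blowup makes $A_l$ integral, and that some $x_j$ with $j\in T\setminus\{1\}$ had exponent prime to $p$ in $m_l$. In shape \textup{(III)} suppose also that $\chi_l\ge0$ on all new columns except that of $x_n$, with strict inequality for at least one. Then, after a change of parameters, $f'$ has the same shape and the columns of Lemma \ref{monomial}, except that $x_j$ has column $\eps_l$. The divisor they define is still $D'$.
\end{lemma}

\begin{proof}
Before the blowup, multiply $x_j$ by a unit with constant term $1$ so that the unit in $m_l$ becomes a constant. After the blowup $m_l=(\lambda x^{A_l})^{i_l}(1+y)$, where $\lambda\in\K^*$ and $y$ can replace $x_j$ as a parameter. The substitution $z\mapsto z-\lambda x^{A_l}$ replaces $1+y$ by $y$.

In shape (III) it also produces the term $-\lambda m_3x^{A_l}$. The exponent of $x_i$ in $m_3x^{A_l}/m_4$ is $\chi_l(\rho(x_i))$. So this term equals $r\cdot m_4/x_n$, where $r$ is a unit times a non-constant monomial in the variables other than $x_n$. It is absorbed into $m_4$ by taking $x_n+r$ as the new $x_n$.
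\end{proof}

For the shapes (II) and (III) we need a systematic way to rewrite columns. Fix $l\le3$. Let $C_l\subset\Gamma\otimes\R$ be the cone of vectors whose $l$-th entry is minimal. A variable is \emph{free} if its column lies in $C_l$, \emph{frozen} if not, and \emph{spare} if its column is $0$. Let $\beta$ be the sum of the frozen columns and $\sigma$ the sum of all columns.

A \emph{move} is the sum of $\beta$ and the columns of some set $U$ of free variables. If this move lies in $C_l$, then $d=d_l$, and by Lemma \ref{monomial} the center given by $U$ and the frozen variables is permissible. In the chart of a variable of $U$, the new column is the move.

Call $f$ \emph{$l$-rich} if $\sigma$ and $-\beta$ lie in the interior of $C_l$ and the moves generate $\Gamma$ as a monoid. The last condition holds if $\beta$ and the free columns generate $\Gamma$ as a group and $0$ is an interior point of the convex hull
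\[\beta+\sum_{x_j\text{ free}}[0,1]\cdot\rho(x_j)\]
of the moves. Indeed, there is then a relation among the moves with all coefficients positive. Note that $f$ is nondegenerate whenever its columns generate $\Gamma$.

\begin{lemma}\label{rich}
Let $f$ be $l$-rich with $d_l>1$, and assume that enough spare variables are available.
\begin{enumerate}
\item Let a list of columns in $C_l$ be given. Replace by this list the non-zero free columns of $f$, other than that of $x_n$ in \textup{(III)}. If the resulting columns generate $\Gamma$ and have $\min_jd_j>1$, they are reached by a permissible sequence.
\item Let $l$ be wild. Assume that all frozen columns have integral $l$-th entry and, in \textup{(III)}, satisfy $\chi_l=0$. Then a permissible sequence leads to an $l$-rich equation whose frozen columns are those of $f$ together with $\eps_l$.
\end{enumerate}
Before the last blowup one always has $d=d_l$. The number of spare variables needed is the length of the list plus one in \textup{(1)}, and five in \textup{(2)}.
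\end{lemma}

\begin{proof}
Let $O$ be the set of free variables with non-zero column, omitting $x_n$ in (III). We first show that a spare variable $u$ can be given any column $\rho^*\in C_l$ while the other columns stay fixed. A blowup in the chart $u$ adds any move of the original $f$ to $\rho(u)$, provided that the sum lies in $C_l$. So we need a path of moves from $0$ to $\rho^*$ inside $C_l$.

Begin with $N$ times the move $\sigma$, and end with $N$ times the move $\beta$. It remains to join $N\sigma$ to $\rho^*-N\beta$. The distance of the segment between these points from the boundary of $C_l$ tends to infinity with $N$. Choose elements of $\Gamma$ along the segment with bounded gaps. The finitely many possible gaps are sums of moves. So there is a path which stays within a distance of the segment that is independent of $N$. For large $N$ it lies in $C_l$.

(1) Create the columns of the list on spare variables. Give one more spare variable $u$ the column $-(N+1)\beta-\sum_O\rho$, which lies in $C_l$ for large $N$. Blow up the center given by the frozen variables, $O$ and $u$, in the chart $u$ and with $T=O\cup\{u\}$. The variables of $O$ become spare, and $\rho(u)=-N\beta$. Then $N$ blowups with $U=\{u\}$ make $u$ spare.

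(2) Put $b_j=e_j$, except that $b_3=e_3+\frac{c-1}ce_4$ in (III). Take the list consisting of $\eps_j$ and $Mb_j$ for $j\le3$, $j\ne l$, with $M$ a large integer. Proceed as in (1) up to and including the blowup with $T=O\cup\{u\}$. Now $A_l$ is integral. Some variable of $O$ had exponent prime to $p$ in $m_l$, because the columns of $f$ generate $\Gamma$. In (III), $\chi_l$ is $1$ on $\eps_3$, and $0$ on all other new columns except that of $x_n$. So Lemma \ref{clean} creates the column $\eps_l$, and $\beta$ becomes $\beta'=\beta+\eps_l$.

Together with the free columns $\eps_j$, $j\ne l$, the element $\beta'$ generates $\Gamma$. With $\kappa_j=\beta'_l-\beta'_j>0$ we have, modulo $\R\one$,
\[-\beta'=\sum_{j\le3,\,j\neq l}\kappa_jb_j\quad\text{in (II)},\qquad-\beta'=\frac1p\eps_4+\sum_{j\le3,\,j\neq l}\kappa_jb_j\quad\text{in (III)}.\]
For the second equation use $\chi_l(\beta')=\frac1p$ and $\chi_l(\eps_4)=-1$. So for large $M$ the point $0$ is interior to the convex hull of the moves. The vectors $-\beta'$ and $\sigma$ are interior to $C_l$. Hence the new equation is $l$-rich.
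\end{proof}

The last lemma will be used to exclude unwanted centers.

\begin{lemma}\label{twist}
Let $f$ be monic of degree $c$ in $z$, with $(z,x)$ adapted and $\delta>1$. Let $h\in\K[[x]]$ be a non-zero non-unit, and put $\wt f=h^cf(z/h,x)$. Then $(z,x)$ is adapted to $\wt f$ and $D$, and $\wt d=d+\ord h$. Every permissible center for $\wt f$ has the form $V(z,\pp)$, where $\nu(h)=\ord h$ and $\delta_\nu(f;z-\psi)\ge\nu(x^\mu)+d$ for some $\psi$.
\end{lemma}

\begin{proof}
For all $\nu$ and $\psi$ we have $\delta_\nu(\wt f;z-h\psi)=\nu(h)+\delta_\nu(f;z-\psi)$. Suppose that the left side can be increased. Then the corresponding initial form of $\wt f$ is $(z-\Phi)^c$, with $\Phi^c=\pm\init_\nu(h)^c\init_\nu(f(\psi,x))$. As $\gr_\nu\K[[x]]$ is factorial, $\Phi=\init_\nu(h)\Psi$, and the initial form of $f$ is $(z-\Psi)^c$. For $\nu=\ord$ and $\psi=0$ this is impossible, which proves the first claim.

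A permissible center for $\wt f$ is of the form $V(z-\phi,\pp)$ with
\[\delta_\nu(\wt f;z-\phi)=\theta:=\nu(x^\mu)+d+\ord h.\]
Start with $\psi=0$, and add a lift of $\Psi$ to $\psi$ as long as $\delta_\nu(\wt f;z-h\psi)<\theta$. We can keep $\psi$ divisible by $x^\mu$. Indeed, $f(\psi,x)$ is then divisible by $x^{c\mu}$, and by normal crossings the initial forms of the variables of $D$ are distinct primes of $\gr_\nu\K[[x]]$.

After finitely many steps $\delta_\nu(f;z-\psi)\ge\theta-\nu(h)$. On the other hand $V(z-\psi)$ is compatible with $D$, so $\delta_\nu(f;z-\psi)\le\nu(x^\mu)+d$. Hence $\nu(h)=\ord h$. In particular $\delta_\nu(\wt f;z)>0$, and Lemma \ref{change} gives $\phi\in\pp$.
\end{proof}

\section{Proof of the Theorem}

\begin{proof}[Proof of assertion \textup{(1)}]
Here $c=p$. As long as $\delta>1$, the proposition shows that $d$ exceeds its initial value by at most $\frac2{2p}=\frac1p$. If a blowup has $\delta'=1$, the strict transform of $V$ realizes $\delta'$, so $d'\le d$. From then on $\delta$ remains $1$.
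\end{proof}

\begin{proof}[Proof of assertion \textup{(2)} for $c\ge3p$]
We use shape (I) with $k\ge3$, which is purely inseparable if $c$ is a power of $p$. Record a column as $[\gamma,\alpha]\in\Z\times\Z/p$, where $\gamma=c(\rho_1-\rho_2)$ and $\alpha=p\rho_1$. Thus $\eps_1=[k,1]$. The number $cd_1$ is the sum of the positive $\gamma$, and $-cd_2$ is the sum of the negative $\gamma$. By Lemma \ref{monomial}, a center is permissible if the $\gamma$ of the omitted variables and the $\gamma$ of the new column are all $\geq0$ or all $\le0$.

Put $b=k-2$. Let $N>c$ be a multiple of $b$, and let $M=N+b+k$. Start with six variables, whose columns are
\[w=[N,0],\qquad x=[-N-b-1,-1],\qquad y=[k,1],\qquad u=v=s=[0,0].\]
The table describes one \emph{round} of blowups. Each center is defined by $z$ and the variables that are not omitted. Each blowup adds the sum of the other columns of the center to the column of the chart.
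\[\begin{array}{r|c|c|c|c|l}
\text{line}&\text{omitted}&\text{chart}&\text{repetitions}&\text{added}&\text{result}\\\hline
1&&u&b&[1,0]&u=[b,0]\\
2&&y&1&[-1,-1]&y=[b+1,0]\\
3&u&s&p-1&[0,-1]&s=[0,1]\\
4&&v&N/b&[b,0]&v=[N,0]\\
5&&w&1&[b,0]&w=[N+b,0]\\
6&u,v&y&b+1&[-1,0]&y=[0,0]\\
7&v&u&b&[-1,0]&u=[0,0]\\
8&&v&N+pM-1&[-1,0]&v=[1-pM,0]\\
9&&x&1&&x=[-pM,0],\ s=[k,1]\\
10&v&x&p&[M,1]&x=[0,0]\\
11&&v&p-1&[M,1]&v=[1-M,-1]
\end{array}\]
In line 9 we take $T=\{x,s\}$. The column of $x$ becomes the total sum $[-pM,0]$, all $\alpha$ vanish, and Lemma \ref{clean} gives $s=[k,1]$. In all other lines $T$ consists of the chart only. All centers satisfy the sign condition.

All equations are nondegenerate. The rows differ since $\gamma(w)\ne0$. The row $A_1$ is not integral since $\alpha(x)\ne0$ before line 9 and $\alpha(s)\neq0$ afterwards. The row $A_2$ is not integral since some $\gamma$ is not divisible by $k$. Indeed, before line 9 the sum $\gamma(w)+\gamma(x)$ is $1-k$ or $-1$, and afterwards $\gamma(w)=M-k$ and $\gamma(v)\equiv1$ modulo $M$.

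Throughout the round $cd\geq N$. Since $1-M=-(N+b)-b-1$, the final columns are the initial ones with $N+b$ in place of $N$, once $v,s,x,y,u$ are renamed $x,y,u,v,s$. Repeating the round makes $d$ tend to infinity.
\end{proof}

\begin{proof}[Proof of assertion \textup{(2)} for $4\le c\le2p$]
For $c=4$ we use shape (II), which is purely inseparable. For $c\ge5$ we use shape (III). In (II) put $\hat e_j=e_j$. In (III) put
\[\hat e_1=e_1+\tfrac1ce_4,\qquad\hat e_2=e_2+\tfrac1ce_4,\qquad\hat e_3=e_3+\tfrac{c-1}ce_4.\]
Let $\tau_0,\tau_1,\tau_2\in\frac1{i_1}\Z$ and $\tau_3\in\frac1{i_3}\Z$ lie in $(0,1]$. Let $N_1,N_2$ be integers, and let $N_3$ lie in $\Z$ for (II) and in $\frac1{i_3}\Z$ for (III). For $l\le3$, an equation is \emph{$l$-standard} if, apart from spare variables, its columns are
\begin{gather*}
N_1\hat e_1,\quad N_2\hat e_2,\quad N_3e_3,\quad-\tau_0(e_1+e_2),\\
-\eps_j,\quad\eps_j-\tau_je_j\quad(j=1,2),\qquad-\tfrac1{i_3}\hat e_3,\quad(\tfrac1{i_3}-\tau_3)\hat e_3,\\
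\eps_j\quad(j\le3,\ j\neq l),
\end{gather*}
and in (III) also $\eps_4$, $2N_1e_4$ and, if $l=3$, the column $\eps_3$. We have
\[d_1=N_1+\tau_2+\tau_3,\qquad d_2=N_2+\tau_1+\tau_3,\qquad d_3=N_3+\tau_0+\tau_1+\tau_2,\]
where $1/i_j$ has to be added to $d_j$ if the listed column $\eps_j$ is present. If $l$ is wild, the frozen columns satisfy the hypothesis of Lemma \ref{rich}(2).

Assume that $N_1,N_2,N_3$ lie within a bounded distance of a large number $\omega$, and that $d_l<d_j$ for the two other $j\le3$. We claim that the equation is then $l$-rich. Clearly $\sigma$ is interior to $C_l$. So is $-\beta$, because $\beta$ differs from $N_l\hat e_l$ or $N_3e_3$ by a bounded vector. The group $\Gamma$ is generated by the free columns $\eps_j$, $j\neq l$, together with $-\eps_l$ or $-\hat e_3/i_3$.

For the two $j\ne l$, subtract from $\sigma$ the fraction $(d_j-d_l)/N_j\in(0,1)$ of the large column with coefficient $N_j$. The first three entries become equal. In (III), the fourth exceeds them by $(1+\frac2c)\omega+O(1)$, which is removed by a fraction in $(0,1)$ of the column $2N_1e_4$. The columns used span $\Gamma\otimes\R$. So $0$ is interior to the convex hull of the moves, and the claim follows.

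Let $\epsilon=1/\operatorname{lcm}(i_1,i_3)$, so that $\epsilon\Z=\frac1{i_1}\Z+\frac1{i_3}\Z$. For large $\omega\in\epsilon\Z$ put
\[\omega^+=\omega+\tfrac14\quad\text{in (II)},\qquad\omega^+=\omega+\tfrac1p-2\epsilon=\omega+\tfrac{c-3}{p(c-1)}\quad\text{in (III)}.\]
Start from a $1$-standard equation as in the claim, with $d_1=\omega$. We perform three phases. In phase $l$ only columns lying in $C_l$ are replaced, and all $N_j$ are kept within a fixed distance of $\omega$.

\emph{Phase $1$.} Lemma \ref{rich}(2) raises $d_1$ to $\omega+1/i_1$. By Lemma \ref{rich}(1), pass to a $2$-standard equation with $\tau_1=\tau_2$, $N_2=N_1$, and $N_3$ such that $d_3>\omega$. Then $d_2=\omega$.

\emph{Phase $2$.} Lemma \ref{rich}(2) raises $d_2$ to $\omega+1/i_1$. Pass to a $3$-standard equation as follows. Choose $\tau_2$ with $\omega^+-\tau_2\in\frac1{i_3}\Z$. Then choose $\tau_0$ and $N_3$ such that $d_3=d_2-\epsilon$, and $N_1$ such that $d_1>d_3$.

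\emph{Phase $3$.} In (II), first apply Lemma \ref{rich}(2), which raises $d_3$ by $\frac12$. In both shapes we now have $d_3=\omega^++\epsilon$. Pass to a $1$-standard equation, choosing $\tau_3$ and $N_1$ such that $d_1=\omega^+$, and $N_2$ such that $d_2>\omega^+$. This is possible by the choice of $\tau_2$.

We are back at the start with $\omega^+$ in place of $\omega$, and $d\geq\omega$ held throughout. So $d$ tends to infinity under iteration. The equations between the applications of Lemma \ref{rich} have at most $15$ non-zero columns. Hence $n=31$ suffices.
\end{proof}

\begin{proof}[Proof of assertion \textup{(3)}]
We apply Lemma \ref{twist} to the equation of shape (I) above. The factor $h$ will involve new variables and will force the centers of the table.

\emph{Labels.} Number the rounds by $j=N/b$. Treat lines 4--5 as one \emph{long line}, and likewise lines 8--9. Each blowup gives its chart variable a new \emph{label}. It consists of $j$ modulo $4$, the line, and the number of the step within the line; in a long line this number is taken modulo $2$. The variable created by Lemma \ref{clean} in line 9 has no label until it serves as the chart in line 2. We call it \emph{fresh}. The initial variables are labelled as if a previous round had taken place.

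There are finitely many labels. The lengths of the long lines have a parity depending only on $j$ modulo $2$. So the labelling repeats every four rounds, apart from the number of steps in the long lines. Every variable serves as a chart in every round, so the labels present stem from the current or the previous round. They are pairwise distinct and differ from the label about to be created. Their set $B$ determines the next step, in the sense of its label: one reads off the latest step, and a long line has ended when two of its labels are present.

The \emph{rule} of a step is the pair $r=(B_r,a_r)$, where $B_r$ is the set of labels in the center and $a_r$ is the new label. There are finitely many rules. Give rank $0$ to those of the long lines, rank $2$ to those of line 2, and rank $1$ to the others. A rule $r$ is \emph{available} if $B_r\subset B$. We claim:
\begin{equation}\tag{$*$}\text{the rule of the current step is the only available rule of least rank.}\end{equation}

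A rule of rank $0$ has $|B_r|=6$, so it is available only if $B_r=B$, that is, only at its own steps. Now let the current step lie outside the long lines. At such steps a label determines its exceptional component up to a shift by a multiple of four rounds, since only the last two components of a long line outlast it. If $r$ has rank $1$, then $B_r$ contains the label created in the preceding step and the label removed by the step itself. These two components are present together only at that step. So $r$ is available only at its own steps. Finally, in line 2 we have $|B|=5$, so an available rule of rank $2$ has $B_r=B$. This proves $(*)$.

\emph{The factor $h$.} Introduce a variable $\xi_0$ and, for each rule $r$, a block $\Xi_r$ of $20+2\rank r-|B_r|\geq14$ variables. All of them have column $0$. For a label $a$, let $x_a$ be the variable carrying it, and $x_a=1$ if $a\notin B$. For each $a$ and each choice $\xi=(\xi_r)\in\prod_r\Xi_r$, let $q_{a,\xi}$ be a unit times
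\[x_a\prod_r\xi_r^{\,e(r,a)},\qquad e(r,a)=\begin{cases}0&\text{if }a\in B_r,\\2&\text{if }a=a_r,\\1&\text{otherwise.}\end{cases}\]
These monomials are non-constant. Put
\[h=\xi_0\prod_{a,\xi}(\xi_0-q_{a,\xi}),\qquad\wt f=(z^p+h^pm_1)^k+h^cm_2.\]
At the start all units are $1$. If $c$ is a power of $p$, then $\wt f$ is purely inseparable. By Lemma \ref{twist}, $\wt d=d+\ord h$, and $\ord h$ is the number of factors of $h$.

For an available rule $r$, let $\pp_r$ be generated by $\xi_0$, $\Xi_r$ and the $x_a$ with $a\in B_r$. It has height $21+2\rank r$ and contains all $q_{a,\xi}$. Let $r$ be the current rule, and let $\pp^*$ be generated by $\pp_r$ and the fresh variable, if there is one. Then $h$ is equimultiple along $\pp^*$, and $\pp^*$ contains exactly those of the six variables which the table prescribes. So $V(z,\pp^*)$ is permissible for $\wt f$.

Blow it up and pass to the point given by the table. The order of $q_{a,\xi}$ along $\pp^*$ is $2$ for $a=a_r$ and $1$ otherwise. So the weak transform of $h$ has the same form with respect to the new labels. The columns change as in the table, and in line 9 we use $z\mapsto z-\lambda hx^{A_1}$ in Lemma \ref{clean}. Thus $\wt f$ keeps its form. It remains to show that every permissible center of maximal dimension is $V(z,\pp^*)$, after a change of parameters which preserves this form.

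\emph{The centers.} Let $V(z,\pp)$ be permissible, with $\pp$ of height at most that of $\pp^*$, hence at most $26$. By Lemma \ref{twist}, $\pp$ contains $\xi_0$ and all $q_{a,\xi}$. Taking $a\notin B$ shows that $\pp$ contains a whole block $\Xi_{r'}$. Its height does not allow a second one. Choose $\xi_{r''}\notin\pp$ for all $r''\ne r'$. Then $x_a\in\pp$ for all $a\in B_{r'}$. So $r'$ is available and $\pp\supset\pp_{r'}$. Comparing heights gives $\rank r'\le\rank r$, and $r'=r$ by $(*)$. If there is no fresh variable, $\pp=\pp^*$.

Suppose that there is a fresh variable, and call it $y$. If $y\in\pp$, again $\pp=\pp^*$; so assume $y\notin\pp$. We are in line 1, 2, 10 or 11. The table shows that the sum of all $\gamma$ is less than $k$, that is, $d_1-\frac1p<d_2$. Apart from $y$, the only one of the six variables which may lie outside $\pp$ is $v$ in line 10, and it has $\gamma<0$ and $\alpha=0$. The sum of the $\gamma$ over the variables in $\pp$ is negative; in line 10 it is at most $-k$. Therefore
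\[\frac{\nu(m_1)}p=\nu(x^\mu)+d_1-\frac1p<\nu(x^\mu)+d\qquad\text{and}\qquad\frac{\nu(m_1)}p<\frac{\nu(m_2)}c.\]
By Lemmas \ref{twist} and \ref{change}(2), $\init_\nu(m_1)$ is a $p$-th power in $\gr_\nu\K[[x]]$.

The initial forms of the variables in $\pp$ are indeterminates of this ring over $\K[[x]]/\pp$. So these variables have $\alpha=0$. Absorbing a unit into $y$, we get $m_1=x^{pA}y$ with $A\in\mathbb N^n$. Then $y$ is a $p$-th power in the normal ring $\K[[x]]/\pp$, say $y+\psi^p\in\pp$. Replace $y$ by $y+\psi^p$ and $z$ by $z-hx^A\psi$. This preserves the form of $\wt f$ and the ideal $(z,\pp)$. Now $y\in\pp$, so $\pp=\pp^*$.

Hence, for every choice of permissible centers of maximal dimension, the sequence of the table can be followed indefinitely. Along it $\wt d=d+\ord h$ tends to infinity. This completes the proof of the theorem.
\end{proof}

\end{document}
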